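\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{citedtheorem}{Theorem}
\renewcommand{\thecitedtheorem}{\Alph{citedtheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
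\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fz}{\mathfrak z}
\newcommand{\son}{\mathfrak{so}}
\newcommand{\sun}{\mathfrak{su}}
\newcommand{\spn}{\mathfrak{sp}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cas}{cas}
\numberwithin{equation}{section}

\title{\textbf{The sharp order of the diameter gap\\ for compact symmetric spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

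\begin{document}
\maketitle

\begin{abstract}
For every simply connected compact symmetric space, we determine the
infimum of the positive diameters of its isometric quotients up to
absolute constants. For an irreducible space of rank $r$ and diameter
one, the infimum has order exactly $r^{-1/2}$. For a product of such
spaces of total rank $r$, it is at least a constant times $r^{-1/2}$.
This answers a question of Gorodski, Lange, Lytchak and Mendes for
reducible as well as irreducible spaces, with the optimal dependence on
the rank. The proof shows that every nontransitive isometric action has
a nonconstant invariant function whose degree on each irreducible
factor is bounded by an absolute constant.
\end{abstract}

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold of positive dimension.
A group $G\subset\Isom(M)$ and its closure define the same distance
$\inf_{g\in G}d(p,gq)$ between orbits, so all acting groups in this paper
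are closed. They need not be connected. Put
\[
 \Delta(M,G)=\frac{\diam(M/G)}{\diam M},\qquad
 \delta(M)=\inf\{\diam(M/G): G\text{ is not transitive}\}.
\]

Suppose that $M=M_1\times\dots\times M_m$ is a simply connected compact
symmetric space with irreducible factors $M_i$. Let $\kappa_i$ be the
maximal sectional curvature of $M_i$. Call $M_i$ a \emph{group factor}
if it is isometric to a simple Lie group with a bi-invariant metric. We
partition the factors into classes. Two group factors lie in the same
class if they are homothetic, and every other factor forms a class by
itself. Define
\[
 \kappa(M)=\max_{\mathcal C}\sum_{i\in\mathcal C}\kappa_i ,
\]
where $\mathcal C$ runs over the classes. We prove the following.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that every simply connected
compact symmetric space $M$ satisfies
\[
 \frac{c}{\sqrt{\kappa(M)}}\le\delta(M)\le\frac{C}{\sqrt{\kappa(M)}}.
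\]
\end{theorem}

For example, if $M$ is irreducible with sectional curvature at most one,
then every quotient of $M$ is a point or has diameter at least $c$,
whatever the rank. We do not compute $c$ and $C$.

Earlier work on quotients of spheres includes
\cite{McGowan,Greenwald,Green}. Gorodski, Lange, Lytchak and Mendes
\cite{GLLM} proved that $\inf_{n\ge2}\delta(S^n)>0$ for the unit
spheres. They also proved the following result, which we use for groups
of bounded dimension.

\begin{citedtheorem}[{\cite[Theorem 1]{GLLM}}]\label{thm:fixed}
If $M$ is a compact homogeneous Riemannian manifold with finite
fundamental group, then $\delta(M)>0$.
\end{citedtheorem}

\begin{question}[{\cite[Question 2]{GLLM}}]\label{q}
Can the positive diameters of quotients of simply connected compact
symmetric spaces be bounded below in terms of the rank alone?
\end{question}

Chen, Deng and Zhang recently treated the irreducible case.

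\begin{citedtheorem}[{\cite[Theorem 1.1]{CDZ}}]\label{thm:CDZ}
For each $r\ge1$ there is $\eps_r>0$ such that $\Delta(M,G)\ge\eps_r$
whenever $M$ is a simply connected irreducible compact symmetric space
of rank $r$ and $G$ is not transitive.
\end{citedtheorem}

Their proof gives no rate for $\eps_r$, although they obtain the explicit
bound $1/(\pi r)$ for positive-dimensional groups acting on
Grassmannians of large dimension. They show that $\eps_r\le r^{-1/2}$,
and that normalizing the total diameter is not enough for products. They
leave open the case where every factor has diameter one
\cite[Examples 6.1 and 6.2]{CDZ}. Theorem~\ref{thm:main} gives the rate
and settles that case, so it answers Question~\ref{q}.

\begin{corollary}\label{cor:rank}
There are absolute constants $c,C>0$ such that the following hold for
every simply connected compact symmetric space $M$ of rank $r$.
\begin{enumerate}
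\item[(a)] If $M$ is irreducible, then
$c/\sqrt r\le\delta(M)/\diam M\le C/\sqrt r$.
\item[(b)] If every irreducible factor has diameter one and $G$ is not
transitive, then $\diam(M/G)\ge c/\sqrt r$ and $\Delta(M,G)\ge c/r$.
\end{enumerate}
\end{corollary}

Both orders in (b) are attained; see Example~\ref{ex:cycle}. The lower
bounds come from the next theorem. By the \emph{Killing metric} we mean
the bi-invariant metric given by the negative of the Killing form.

\begin{theorem}\label{thm:inv}
There is an absolute constant $d$ with the following property. Let
$K=K_1\times\dots\times K_m$ be a product of simply connected compact
simple groups with the Killing metric, and let $G\subset\Isom(K)$ be
nontransitive. Then there is a nonconstant $G$-invariant function that
is a finite sum of joint eigenfunctions of the Laplacians of the $K_i$,
with all eigenvalues at most $d$.
\end{theorem}

\begin{corollary}\label{cor:spec}
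Let $M$ be a simply connected irreducible compact symmetric space with
Einstein constant $E$, and let $G\subset\Isom(M)$ be nontransitive. The
first positive eigenvalue of the Laplacian on $G$-invariant functions is
at most $4dE$. In particular, for $n\ge3$, every closed subgroup of
$O(n)$ that is not transitive on $S^{n-1}$ fixes a nonconstant harmonic
polynomial of degree at most $4d$.
\end{corollary}

Several related results should be mentioned. Guralnick and Tiep
\cite{GT} showed that, apart from small exceptions, a closed reductive
subgroup of a classical group that does not contain the derived group
has extra invariants in a tensor power of order eight. We do not use
this theorem, because we need invariants in prescribed representations.
Freedman, Kitaev and Lurie \cite{FKL} proved a universal gap for
one-sided quotients $K/H$ in an operator-norm metric. Upper bounds for
the first eigenvalue in terms of the Einstein constant are given in
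\cite{LRT} for strongly isotropy irreducible spaces, and are stated in
\cite{Zhao} for isotropy irreducible spaces.

The passage from invariant functions to diameters by Bernstein's
inequality is taken from \cite{CDZ}. To construct the functions, we first
combine that inequality with concentration of measure. This shows that,
in a classical group of degree $n$, one may pass to subgroups whose index
is polynomial in $n$. Finite groups then become reducible, by the
classification of finite simple groups. Connected groups are handled
with Weyl's dimension formula. For products, we use Onishchik's list of
factorizations to show that, in a minimal nontransitive set of factors,
either the factors form a cycle or one of them controls all the others.

Section~\ref{sec:prelim} collects the structure theory, and
Section~\ref{sec:analytic} the analytic tools. Section~\ref{sec:finite}
deals with finite groups, Section~\ref{sec:classical} with simple $K$,
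and Section~\ref{sec:products} with products. The main results are
assembled in Section~\ref{sec:final}. Throughout, $c$ and $C$ are
positive absolute constants that may change from line to line, and
\emph{bounded} means bounded by an absolute constant.

\section{Preliminaries}\label{sec:prelim}

For standard facts on symmetric spaces and their isometries we refer to
\cite{Helgason,Wolf}.

\subsection{Simply connected compact symmetric spaces}

Write $M_i=K_i/L_i$, where $K_i$ is a simply connected compact simple
group. For a group factor we take $L_i=1$. For any other factor, $K_i$
is the universal cover of $\Isom(M_i)^0$, and $L_i$ is a proper connected
subgroup of positive dimension. Put $K=\prod K_i$ and $L=\prod L_i$, and
let $\pi:K\to M$ be the projection. Let $\fp_i=\fl_i^\perp\subset\fk_i$.
The geodesics of $M$ are the curves $\pi(x\exp tX)$ with
$X\in\bigoplus\fp_i$. We denote their speed by $|X|_M$.

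For $X\in\fk_i$, let $\|X\|$ be the spectral radius of $\ad X$. The
Jacobi operator of $X\in\fp_i$ is $-\frac14(\ad X)^2$ for a group factor.
Otherwise it is $-(\ad X)^2|_{\fp_i}$, whose largest eigenvalue is
$\|X\|^2$ because $\ad X$ interchanges $\fl_i$ and $\fp_i$. Hence
\begin{equation}\label{eq:curv}
 \sqrt{\kappa_i}\le\max\{\|X\|:X\in\fp_i,\ |X|_M=1\}\le2\sqrt{\kappa_i}.
\end{equation}

\begin{lemma}\label{lem:diam}
If $M$ is irreducible of rank $r$, then
$cr\le\kappa(M)(\diam M)^2\le Cr$.
\end{lemma}

\begin{proof}
Let $\alpha$ run over the restricted roots on the tangent space of a
maximal flat, normalized so that the nonzero eigenvalues of the Jacobi
operator of $X$ are among the $\alpha(X)^2$. Then
$\kappa(M)=\max|\alpha|^2$. In a simply connected symmetric space, the
cut points are the first conjugate points \cite{Crittenden}. Therefore
\[
 \diam M=\max\{|X|:|\alpha(X)|\le\pi\text{ for all }\alpha\}.
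\]
We may discard finitely many root systems. After rescaling, the others
are the classical systems in standard coordinates, with
$2\le\kappa(M)\le4$. The set above is then contained in the cube of
half-width $\pi$ and contains the cube of half-width $\pi/2$. In type $A$
both cubes are intersected with the hyperplane $\sum x_i=0$. The
estimate follows.
\end{proof}

\subsection{Isometry groups of compact Lie groups}\label{sec:graph}

From now on $K$ has the Killing metric. Its isometries permute the simple
factors, and $\Isom(K)^0$ consists of the maps $x\mapsto uxw^{-1}$. If
$K$ is simple, then $\Isom(K)^0$ has index at most $12$.

Let $G\subset\Isom(K)$ have Lie algebra $\fg=\fz\oplus\bigoplus_v\fg_v$,
where $\fz$ is the center and the $\fg_v$ are simple. We call the indices
$v$ \emph{vertices} and the indices $i\in\{1,\dots,m\}$ \emph{edges}. Fix
$x\in K$. After left translation to the identity, the Killing field of
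$X\in\fg$ at $x$ has components
\[
 D_i(X)=a_i(X)-b_i(X).
\]
Here $a_i,b_i:\fg\to\fk_i$ are homomorphisms, which we call the
\emph{ends} of $i$. Changing $x$ only composes $a_i$ with an inner
automorphism. A set $S$ of edges is \emph{transitive} if $G^0$ is
transitive on $K_S=\prod_{i\in S}K_i$. This holds if and only if
$(D_i)_{i\in S}$ is surjective, for one or equivalently for every $x$.

An end is \emph{full} if it is surjective. It is then an isomorphism on
one $\fg_v$ and zero on the complementary ideal, and we say that it lies
at $v$. An edge with two full ends is a \emph{link}, and an edge with
exactly one full end is an \emph{arrow}. The links form a graph on the
vertices, possibly with loops and multiple edges. A \emph{cycle} means a
cycle of this graph, of any length $\ge1$. The group $G$ permutes the
links.

\begin{lemma}\label{lem:lift}
Let $G\subset\Isom(M)$. Let $\widehat G$ consist of all $h\in\Isom(K)$
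such that $\pi h=g\pi$ for some $g\in G$. Then $\widehat G$ is a closed
group whose orbits are the preimages of the $G$-orbits. Every link of
$\widehat G$ is a group factor of $M$.
\end{lemma}

\begin{proof}
An isometry of $M$ is a product of isometries between factors. An
isometry between group factors preserves the Ricci tensor, hence the
Killing metric. An isometry $M_i\to M_j$ between other factors has the
form $xL_i\mapsto k\alpha(x)L_j$, where $\alpha:K_i\to K_j$ is an
isomorphism. So every $g\in G$ has a lift. Moreover, $\widehat G$ is
closed and contains the right translations by $L$. This proves the first
assertion. If $x\mapsto uxw^{-1}$ lies in $\widehat G$, then $w$
normalizes $L$. The normalizer of $\fl_i$ is proper unless $\fl_i=0$,
which proves the second assertion.
\end{proof}

\subsection{Factorizations of simple Lie algebras}

A \emph{factorization} of a compact simple Lie algebra $\fk$ is an
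equality $\fk=\fa+\fb$ with proper subalgebras $\fa,\fb$. Onishchik
\cite{Onishchik} proved that, up to automorphisms of $\fk$ and
interchange of the summands, the factorizations are exactly the following;
see also \cite[Proposition 2.5]{KKPS}. The embeddings are the standard
ones, and $\fc\subset\R$ and $\ff\subset\spn(1)$ are arbitrary
subalgebras.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllll}
\hline
$\fk$ & $\fa$ & $\fb$ & $\fa\cap\fb$ & \\\hline
$\sun(2p)$ & $\spn(p)$ & $\sun(2p-1)\oplus\fc$ & $\spn(p-1)\oplus\fc$ & $p\ge2$\\
$\son(2p)$ & $\sun(p)\oplus\fc$ & $\son(2p-1)$ & $\sun(p-1)\oplus\fc$ & $p\ge4$\\
$\son(4p)$ & $\spn(p)\oplus\ff$ & $\son(4p-1)$ & $\spn(p-1)\oplus\ff$ & $p\ge2$\\
$\son(7)$ & $\fg_2$ & $\son(6)$ & $\sun(3)$ & \\
$\son(7)$ & $\fg_2$ & $\son(5)\oplus\fc$ & $\sun(2)\oplus\fc$ & \\
$\son(8)$ & $\mathfrak{spin}(7)$ & $\son(7)$ & $\fg_2$ & \\
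$\son(16)$ & $\mathfrak{spin}(9)$ & $\son(15)$ & $\mathfrak{spin}(7)$ & \\\hline
\end{tabular}
\end{center}

Each summand has exactly one simple ideal of rank at least two. We call
these the \emph{main ideals} and denote them by $\fa_0,\fb_0$. The table
shows that $\fk=\fa_0+\fb_0$, and that a given $\fk$ has at most four
isomorphism types of main ideals.

\begin{lemma}\label{lem:norm}
Give each of $\fk,\fa_0,\fb_0$ its own Killing norm. Then every
$\xi\in\fk^*$ satisfies
$c|\xi|\le\bigl|\xi|_{\fa_0}\bigr|+\bigl|\xi|_{\fb_0}\bigr|\le C|\xi|$.
\end{lemma}

\begin{proof}
The last four rows contain finitely many cases. In the first three rows,
all three Killing forms are multiples of the trace form of the defining
representation of $\fk$, with factors between $cp$ and $Cp$. So we may
use the trace norm, and the upper bound is clear. The algebra $\fb_0$ is
the annihilator of a unit vector $e$. Given $X\in\fk$, there is
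$Y\in\fa_0$ with $Ye=Xe$ and $|Y|\le C|X|$; it can be taken in a copy of
$\sun(2)$ or $\spn(2)$ acting on a plane containing $e$ and $Xe$. Then
$X-Y\in\fb_0$, and the lower bound follows.
\end{proof}

\begin{lemma}\label{lem:share}
Let $\fs$ be a compact Lie algebra and $T$ a finite set. For $i\in T$,
let $a_i,b_i:\fs\to\fk_i$ be nonsurjective homomorphisms to a compact
simple algebra, such that $D_i=a_i-b_i$ is surjective. Then exactly two
simple ideals of $\fs$ of rank at least two are not killed by both $a_i$
and $b_i$. Call them the main ideals of $i$. Each is killed by one of the
two maps, and is sent by the other onto a main ideal in $\fk_i$. Moreover,
the following are equivalent:
\begin{enumerate}
\item[(a)] $(D_i)_{i\in T}$ is surjective;
\item[(b)] $(D_i,D_j)$ is surjective for all distinct $i,j\in T$;
\item[(c)] no two elements of $T$ share a main ideal;
\item[(d)] $(D_i)_{i\in T}$ is surjective on the sum of the main ideals.
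\end{enumerate}
\end{lemma}

\begin{proof}
The images of $a_i$ and $b_i$ form a factorization. So each map is
nonzero on exactly one simple ideal of rank at least two. If these two
ideals coincided, we would have $\fa_0\cong\fb_0$, which happens only in
the sixth row. Then $D_i$ would factor through a copy of $\son(7)$ and
could not map onto $\son(8)$. This proves the first assertions. The
implications (c)$\Rightarrow$(d)$\Rightarrow$(a)$\Rightarrow$(b) follow
from $\fk=\fa_0+\fb_0$.

Assume (b), and suppose that $i$ and $j$ share a main ideal $\fw$. Then
$\fs=\ker D_i+\ker D_j$. Projecting to $\fw$, we see that $\fw$ is the
sum of two subalgebras, each of which is the projection of an algebra
$\fa\cap\fb$ to a main ideal in the same row. These subalgebras are
proper by dimension, so they form a factorization of $\fw$. The only
algebras that occur both as main ideals and in the first column are
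$\sun(2p)$, including $\son(6)$, and $\son(7)$. For $\sun(2p)$, both
subalgebras are quotients of $\sun(2p-1)\oplus\fc$, but a factorization
needs the summand $\spn(p)$. For $\son(7)$, they are quotients of
$\sun(3)\oplus\fc$, $\spn(1)\oplus\ff$ or $\fg_2$, but a factorization
needs an ideal $\son(5)$ or $\son(6)$. This contradiction proves (c).
\end{proof}

\section{Metric and analytic estimates}\label{sec:analytic}

In this section we also allow $K=SO(n)$. Let $\cL_i\ge0$ be the Laplacian
of $K_i$. On the matrix coefficients of the irreducible representation
$V_\lambda$ with highest weight $\lambda$, it acts by
$\cas(\lambda)=\ip{\lambda}{\lambda+2\rho}$. The adjoint representation
has eigenvalue one. Let $\cP_d(K)$ be the real span of the joint
eigenfunctions with all eigenvalues at most $d$. It is finite-dimensional
and invariant under $\Isom(K)$. For $G\subset\Isom(K)$, put
\[
 \ell(G)=\inf\{d:\cP_d(K)\text{ contains a nonconstant $G$-invariant function}\}.
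\]
Theorem~\ref{thm:inv} says that $\ell(G)$ is bounded for nontransitive $G$.

Every constituent of $V_\lambda\otimes V_\mu$ has eigenvalue at most
$\cas(\lambda+\mu)$, and
$\cas(\lambda+\mu)^{1/2}\le\cas(\lambda)^{1/2}+\cas(\mu)^{1/2}$. Hence
\begin{equation}\label{eq:prod}
 f_1,\dots,f_k\in\cP_d(K)\quad\Longrightarrow\quad
 f_1\cdots f_k\in\cP_{k^2d}(K).
\end{equation}
The defining representation of a classical group has eigenvalue at most
one. So the constituents of a tensor product of $t$ copies of it and its
dual have eigenvalue at most $t^2$.

\begin{lemma}\label{lem:bernstein}
Let $f=\sum_{S\in\mathcal S}f_S$, where $\mathcal S$ is a family of sets
of edges and $f_S\in\cP_d(K_S)$. For $x\in K$ and $X=(X_i)\in\fk$,
\[
 \Bigl|\frac{d}{dt}f(x\exp tX)\Bigr|
 \le2d\,\|f\|_\infty\max_{S\in\mathcal S}\sum_{i\in S}\|X_i\|.
\]
\end{lemma}

\begin{proof}
Let $Y$ lie in a Cartan subalgebra of $\fk_i$, and let $\lambda$ be
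dominant. The definition of the Killing form gives
\[
 |\lambda(Y)|=\Bigl|2\sum_{\alpha>0}\ip{\lambda}{\alpha}\alpha(Y)\Bigr|
 \le2\ip{\lambda}{2\rho}\|Y\|\le2\cas(\lambda)\|Y\|.
\]
The same bound holds for all weights of $V_\lambda$, since they lie in
the convex hull of the Weyl orbit of $\lambda$. Thus $u(t)=f(x\exp tX)$
is a finite exponential sum whose frequencies are real and have absolute
value at most $\sigma=2d\max_S\sum_{i\in S}\|X_i\|$. Bernstein's
inequality \cite[Chapter 11]{Boas} gives $|u'|\le\sigma\sup|u|$.
\end{proof}

\begin{lemma}\label{lem:index}
Let $G'\subset G\subset\Isom(K)$, where $G'$ has finite index $q$ and
$\ell(G')\le d$.
\begin{enumerate}
\item[(a)] We have $\ell(G)\le q^2d$.
\item[(b)] If $K$ is $SO(n)$, $SU(n)$ or $Sp(n)$ with $n\ge5$, and
$q\le n^A$ for a positive integer $A$, then $\ell(G)$ is bounded in terms
of $A$ and $d$ alone.
\end{enumerate}
\end{lemma}

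\begin{proof}
Choose a $G'$-invariant $f\in\cP_d(K)$ with mean zero and
$\|f\|_\infty=1$. Let $f_1,\dots,f_q$ be its translates under coset
representatives. Their elementary symmetric functions are $G$-invariant.
They cannot all be constant, since $f$ takes infinitely many values.
This proves (a).

In (b), a long root has squared length $1/h^\vee\le1/(n-2)$, where
$h^\vee$ is the dual Coxeter number. By Lemma~\ref{lem:bernstein}, $f$
has Lipschitz constant at most $b=2d/\sqrt{n-2}$. The Ricci curvature of
$K$ is $1/4$. Concentration of measure \cite[Chapter 2]{Ledoux} therefore
shows that $\{|f|\ge s\}$ has Haar probability at most
$2e^{-s^2/8b^2}$. Hence $\int f^{2k}\le2\,k!\,(8b^2)^k$. Take $k=A+1$ and
$\Phi=\sum_jf_j^{2k}$. This function is $G$-invariant and lies in
$\cP_{4k^2d}(K)$. It satisfies
\[
 \max\Phi\ge1,\qquad
 \int\Phi\le2\,k!\,n^A\Bigl(\frac{32d^2}{n-2}\Bigr)^{A+1}.
\]
So $\Phi$ is nonconstant once $n$ exceeds a number depending on $A$ and
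$d$. For smaller $n$, apply (a).
\end{proof}

When a group acts on $\F^n$, with $\F\in\{\R,\C,\HH\}$, we call a subgroup
\emph{large} if its index is at most $n^A$ for an absolute constant $A$.
Each argument below passes to a large subgroup a bounded number of times.

\begin{lemma}\label{lem:small}
For each simple $K$ there is $d_K$ such that $\ell(G)\le d_K$ for all
nontransitive $G\subset\Isom(K)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:fixed}, $\delta(K)>0$. Choose a small $s>0$ and then
a large $d_K$, and let $\Theta$ be the heat operator $e^{-s\cL}$ with the
eigenvalues of $\cL$ above $d_K$ discarded. We can arrange that
$\|\Theta u-u\|_\infty<\delta(K)/2$ for every $1$-Lipschitz function $u$.
Let $u$ be the distance to an orbit, chosen so that
$\max u=\diam(K/G)\ge\delta(K)$. Then $\Theta u\in\cP_{d_K}(K)$ is
invariant and nonconstant.
\end{proof}

\begin{lemma}\label{lem:cycle}
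A cycle is not transitive. If the set of all edges is a cycle, then
$\ell(G)\le4$.
\end{lemma}

\begin{proof}
Let $S$ be a cycle, and let $W$ be the span of the functions
$\prod_{i\in S}\ip{\Ad(x_i)Y_i}{Z_i}$ on $K_S$. As a $\fg$-module, $W$ is
the tensor product of the modules $\fg_v\otimes\fg_v$ over the vertices
of $S$. So $W^{G^0}$ is spanned by a single function $f$, which is
nonconstant because it has mean zero. If $S$ is the set of all edges,
then $G$ preserves $W$ and acts on $f$ by signs. Thus $f^2\in\cP_4(K)$ is
invariant and nonconstant.
\end{proof}

We shall use two more standard facts. First, if $\lambda\ne0$ and
$H_1,H_2\subset K$ fix nonzero vectors $v_1,v_2\in V_\lambda$, then the
matrix coefficient $\ip{xv_2}{v_1}$ gives
\begin{equation}\label{eq:common}
 \ell(H_1\times H_2)\le\cas(\lambda),
\end{equation}
where $H_1\times H_2$ acts by left and right translations. Second,
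\begin{equation}\label{eq:cartan}
 V_\lambda^H\ne0\ \text{ and }\ V_\mu^H\ne0
 \quad\Longrightarrow\quad V_{\lambda+\mu}^H\ne0.
\end{equation}
Indeed, by the Borel--Weil theorem the fixed vectors are sections of line
bundles on the flag manifold, and a product of nonzero holomorphic
sections is nonzero.

\section{The case of finite acting groups}\label{sec:finite}

This is the only section that uses the classification of finite simple
groups. As in \cite{GLLM}, we combine it with lower bounds for the
degrees of projective representations. We need the following consequence
of the bounds of Landazuri and Seitz \cite{LS}: if a finite simple group
of Lie type over $\F_q$, of absolute rank $s$, embeds in $PGL_n(\C)$,
then $n\ge q^{cs}$.

\begin{lemma}\label{lem:class}
If $PU(n)$ contains a direct product of $l$ nonabelian finite simple
groups, then $l\le n^2$. Every nonabelian finite simple subgroup
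$\Sigma\subset PU(n)$ contains a nonempty $\Aut(\Sigma)$-invariant set of
at most $n^C$ nontrivial elements.
\end{lemma}

\begin{proof}
Let $Q_i\subset U(n)$ be the commutator subgroup of the preimage of the
$i$th factor. It is perfect and nonabelian. For $g\in Q_j$ with $j\ne i$,
the map $h\mapsto[h,g]$ is a homomorphism from $Q_i$ to the scalars, so
it is trivial. Choose noncommuting $g_i,h_i\in Q_i$. Taking the matrix
commutator with each $h_i$ shows that $g_1,\dots,g_l$ are linearly
independent. Hence $l\le n^2$.

For the second assertion we may discard finitely many groups, since
$n\ge2$. If $\Sigma=A_p$ with $p\ge7$, the first assertion gives
$\lfloor p/5\rfloor\le n^2$, and we take the $3$-cycles. If $\Sigma$ has
Lie type and $s\le8$, then $|\Sigma|\le q^C$, and we take all nontrivial
elements. If $s>8$, then $\Sigma$ is classical. Its natural module has
dimension $e\le2s+1$ over a field with at most $q^2$ elements. Take the
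nontrivial elements represented by matrices $u$ with
$\operatorname{rank}(u-1)\le2$. This set contains the long root elements
and has at most $q^{8e}\le n^C$ members. It is preserved by similarities,
field automorphisms and, in type $A$, the inverse transpose. These
generate $\Aut(\Sigma)$.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $n\ge8$, and let $\Gamma$ be a finite group of $\F$-linear isometries
of $\F^n$. Then a large subgroup of $\Gamma$ preserves an $\F$-subspace
of dimension between $2$ and $n-2$.
\end{proposition}

\begin{proof}
We first show that every irreducible finite group $\Gamma\subset U(n)$,
$n\ge2$, has a reducible subgroup of index at most $n^C$. Let $Z$ be the
group of scalars in $\Gamma$, and let $N/Z$ be a minimal normal subgroup
of $\Gamma/Z$. If $N$ is abelian, it has between $2$ and $n$ weight
spaces, and we take the stabilizer of one of them.

Otherwise $\Gamma/Z$ has a nontrivial conjugacy class of size at most
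$n^C$. If $N/Z$ is a product of nonabelian simple groups, this follows
from Lemma~\ref{lem:class}. If $N/Z$ is abelian, the center of $N$ is $Z$
by minimality. Each $g\in N\setminus Z$ is then conjugate to $\zeta g$
for a scalar $\zeta\ne1$, so $\tr g=0$. Representatives of the cosets of
$Z$ in $N$ are therefore orthogonal matrices for the trace product, and
$|N/Z|\le n^2$.

Let $gZ$ lie in such a class. The group of all $h$ with $hgh^{-1}\in gZ$
has index at most $n^C$ and permutes the eigenspaces of $g$. The
stabilizer of one eigenspace is reducible and has further index at most
$n$.

For the proposition, regard $\F^n$ as a complex representation, by
complexifying if $\F=\R$. Applying the first part at most seven times
gives a large subgroup with at least eight complex constituents. It has
at least four irreducible summands over $\F$, and we take the sum of two.
\end{proof}

\section{The orthogonal, unitary and symplectic groups}\label{sec:classical}

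In this section we prove Theorem~\ref{thm:inv} for simple $K$. By
Lemma~\ref{lem:small}, we may assume throughout that $K$ is classical and
that its degree $n$ exceeds a sufficiently large absolute constant.

\subsection{Invariants on spheres}

\begin{lemma}\label{lem:weyl}
For each $k\ge2$ there is $N_k$ with the following property. Let $V_\mu$
be an irreducible representation of a compact simple Lie algebra, with
$\dim V_\mu\ge N_k$. Unless $V_\mu$ is the defining representation of a
classical algebra or its dual,
\[
 \dim V_{k\mu}\le\frac{9^k}{(k!)^2}(\dim V_\mu)^k.
\]
\end{lemma}

\begin{proof}
For a positive root $\alpha$, put
$t_\alpha=\ip{\mu}{\alpha^\vee}/\ip{\rho}{\alpha^\vee}$. The denominator
is the height of the coroot $\alpha^\vee$. Weyl's formula gives
\[
 \dim V_\mu=\prod_{\alpha>0}(1+t_\alpha),\qquad
 \frac{\dim V_{k\mu}}{(\dim V_\mu)^k}=\prod_{\alpha>0}\psi(t_\alpha),
 \qquad\psi(t)=\frac{1+kt}{(1+t)^k}.
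\]
The function $\psi$ decreases from $1$ to $0$ on $[0,\infty)$. We have
\[
 \prod_{j=1}^J\psi(1/j)=\binom{J+k}{k}(J+1)^{-k}\longrightarrow\frac1{k!}
 \qquad(J\to\infty),
\]
and $\psi(1)\psi(1/2)>3^{-k}$. So we can fix $J$ with
$\prod_{j=3}^J\psi(1/j)\le3^k/k!$.

If the rank is at most $2J+8$, then $\dim V_\mu\to\infty$ forces
$\max t_\alpha\to\infty$, and the claim follows. For larger rank the
algebra is classical. It suffices to assign to each $j=3,\dots,J$ two
positive roots with $t_\alpha\ge1/j$, all these roots being distinct.
Recall that the sum of the simple coroots in an interval of the Dynkin
diagram is a coroot.

If $\mu$ has a nonzero label at a node that is not an end node, take two
intervals of length $j$ containing that node. Suppose that $\mu$ has a
nonzero label at the last node in type $B$ or $C$, or at a spin node in
type $D$. Up to a diagram symmetry, $\mu$ then pairs positively with the
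coroots of all roots of the form $e_a+e_b$, $e_a$ or $2e_a$. At least two
of these coroots have height $j$. If $\mu$ has label at least two at the
first node, or at the last node in type $A$, take the intervals of
lengths $2j-1$ and $2j$ starting there. If both end nodes in type $A$
have nonzero labels, take the interval of length $j$ at each end. Only
the excluded representations remain.
\end{proof}

The first two steps of the next proof follow the reduction by normal
subgroups in \cite[Section 3]{GLLM}. The use of the highest weight orbit
in the last step is suggested by \cite{GS,GLLM}.

\begin{proposition}\label{prop:sphere}
Every closed subgroup $H\subset SO(n)$ that is not transitive on
$S^{n-1}$ has an invariant polynomial of bounded degree that is
nonconstant on $S^{n-1}$.
\end{proposition}

\begin{proof}
Spherical harmonics of degree $j$, viewed as functions on $SO(n)$, have
eigenvalue $j(j+n-2)/(2n-4)$. This lies between $j/2$ and $j^2$. So the
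claim is that $\ell(H\times SO(n-1))$ is bounded. By
Lemma~\ref{lem:index}, it suffices to prove the claim for a large
subgroup of $H$. In particular, we are done if a large subgroup is
reducible on $V=\R^n$, since it then has a quadratic invariant.

\step{Step 1. Normalized subalgebras.}
Let $\fn\ne0$ be a subalgebra of $\son(n)$ normalized by a large
subgroup. We show that we are done unless $\fn$ is irreducible or
\emph{scalar}. The latter means that $\fn$ consists of the imaginary
scalars of a complex or quaternionic structure on $V$.

The at most $n$ isotypic components of $\fn$ are permuted, so we may
assume that there is only one. Thus $V=W^l$ with $W$ irreducible. Put
$\D=\End_{\fn}W$ and $a=\dim_{\D}W$, and identify $V$ with the $a\times l$
matrices over $\D$. The symmetric operators commuting with $\fn$ are the
right multiplications by Hermitian matrices. If $B_\nu$ is an orthonormal
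basis of this space, then $\sum_\nu\ip{B_\nu x}{x}^2$ is invariant under
the normalizer of $\fn$. It is a positive multiple of $\tr((x^*x)^2)$,
which is nonconstant on the sphere if $a,l\ge2$. If $l=1$, then $\fn$ is
irreducible. If $a=1$, then $\fn$ is scalar.

\step{Step 2. Reduction to a simple irreducible ideal.}
Suppose that $\fh$ is zero or scalar, and let $\D=\R$, $\C$ or $\HH$
accordingly. A subgroup of index at most two in $H$ has the form
$H^0\Gamma$ with $\Gamma$ finite and $\D$-linear. One takes for $\Gamma$
the intersection of $H$ with $SO(n)$, $SU(n/2)$ or $Sp(n/4)$.
Proposition~\ref{prop:finite} then gives a large reducible subgroup.

By Step 1, we may now assume that $\fh$ is irreducible. It has at most
$n$ simple ideals, so any one or two of them are normalized by a large
subgroup. Hence we may assume that each simple ideal is irreducible or
scalar. Suppose that all are scalar, and so isomorphic to $\spn(1)$. If
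there is at most one, the irreducible real constituents of $\fh$ have
dimension at most four, a contradiction. If there are two or more, the
sum of two of them has constituents of dimension at most eight. That sum
is neither irreducible nor scalar, so Step 1 applies. We may therefore
assume that $H$ normalizes a simple irreducible ideal $\fn\subset\fh$.

\step{Step 3. The highest weight orbit.}
Let $N$ be the normalizer of $\fn$ in $O(n)$. Then $N^0$ is the product
of $\exp\fn$ with $1$, $U(1)$ or $Sp(1)$, and $|N/N^0|\le12$. It suffices
to find an invariant of $N^0$. Let $z\in V\otimes\C$ be a unit highest
weight vector for $N^0$, and let $\mu$ be its weight for $\fn$. Then
$n/2\le\dim V_\mu\le n$. Since $H$ is not transitive,
Lemma~\ref{lem:weyl} applies to $V_\mu$.

Fix an absolute constant $k$ with $k!>36^k(k+1)$. The vector
$z^{\otimes k}$ generates an irreducible $N^0$-module $U$, and
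$\dim U\le(k+1)\dim V_{k\mu}$. By Schur orthogonality, the invariant
polynomial
\[
 \Phi(x)=\int_{N^0}|\ip{x}{gz}|^{2k}\,dg
 =\frac{|\operatorname{pr}_Ux^{\otimes k}|^2}{\dim U}
\]
is at least $|\ip xz|^{2k}/\dim U$. Taking $x$ in the direction of the
longer of $\operatorname{Re}z$ and $\operatorname{Im}z$, we get
$\max\Phi\ge2^{-k}/\dim U$ on the sphere. On the other hand,
$|\ip x{gz}|^2$ is a convex combination of squares of unit linear forms.
So the mean of $\Phi$ is at most the mean of $x_1^{2k}$, which is at most
$2^kk!/n^k$. If $\Phi$ were constant on the sphere, we would obtain
\[
 \dim V_{k\mu}\ge\frac{(\dim V_\mu)^k}{4^k(k+1)!}.
\]
This contradicts Lemma~\ref{lem:weyl} and the choice of $k$.
\end{proof}

\subsection{The orthogonal groups}

The next two lemmas will be used when one side of a two-sided action is
transitive on the sphere. The quadratic tensor in the first proof also
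underlies the invariants used in \cite{CDZ}.

\begin{lemma}\label{lem:orth}
Let $H\subset SO(n)$ be closed, and suppose that $\fh$ contains no
conjugate of $\son(n-1)$. Then a large subgroup of $H$ fixes a nonzero
algebraic Weyl tensor or a nonzero four-form.
\end{lemma}

\begin{proof}
If $H$ is finite, Proposition~\ref{prop:finite} allows us to replace it
by $S(O(a)\times O(n-a))$ with $2\le a\le n-2$. So we may assume that
$\fh\ne0$. The orthogonal projection $P$ of $\Lambda^2\R^n$ onto $\fh$ is
an $H$-invariant element of
\[
 \Sym^2\Lambda^2\R^n=\R\oplus\Sym_0^2\R^n\oplus\mathcal W\oplus\Lambda^4\R^n,
\]
where $\mathcal W$ is the space of Weyl tensors. Suppose that its last two
components vanish. Then $P(u\wedge v)=Bu\wedge v+u\wedge Bv$ for a
symmetric matrix $B$. The eigenvalues of $B$ satisfy
$\beta_i+\beta_j\in\{0,1\}$ for $i\ne j$. So they take at most two values,
which differ by one, and these values cannot both be repeated. It follows
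that $\fh$ is $0$, $\Lambda^2\R^n$, $\Lambda^2e^\perp$ or
$e\wedge e^\perp$ for a unit vector $e$. The first three are excluded,
and the last is not a subalgebra.
\end{proof}

\subsection{The unitary groups}

For a complex vector space $V$ of dimension $n$, put
$\eta_j=\omega_j+\omega_{n-j}$, where the $\omega_j$ are the fundamental
weights. We regard $V_{\eta_j}$ and $V_{2\eta_2}$ as $U(V)$-modules on
which the scalars act trivially. For $1\le j\le n/2$ we have
$\End(\Lambda^jV)\cong\End(\Lambda^{j-1}V)\oplus V_{\eta_j}$. Thus
\begin{equation}\label{eq:ej}
 \dim V_{\eta_j}^H=e_j-e_{j-1},\qquad e_j=\dim\End_H(\Lambda^jV).
\end{equation}

We use two classical results. The first is due to Dynkin \cite{Dynkin};
see also \cite{KW}. Let $V$ be a representation of a compact simple Lie
algebra such that $\dim V>27$ and both $V$ and $\Lambda^2V$ are
irreducible. Then, up to duality, $V$ is the defining representation of
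$\son(p)$, or it is $\C^p$, $\Sym^2\C^p$ or $\Lambda^2\C^p$ for $\sun(p)$.
The second concerns the $SU(p)$-modules $\Lambda^j(\Sym^2\C^p)$ and
$\Lambda^j(\Lambda^2\C^p)$. For $p>2j$ they are multiplicity free, and
their constituents are indexed by the partitions of $j$ into distinct
parts \cite[Chapter I, \S\S5 and 8]{Macdonald}.

\begin{lemma}\label{lem:unit}
Let $H\subset SU(n)$ be closed, and suppose that $\fh$ contains no
conjugate of $\sun(n-1)$. Then a large subgroup of $H$ fixes a nonzero
vector in $V_{\eta_2}$, $V_{\eta_6}$ or $V_{2\eta_2}$.
\end{lemma}

\begin{proof}
We first prove a weaker claim. \emph{If $\dim V$ is large,
$H\subset U(V)$ is closed and $\fh\not\supset\sun(V)$, then a large
subgroup is reducible or has a fixed vector as in the lemma.}

We may add the scalars to $H$. If $\fh$ consists of scalars, apply
Proposition~\ref{prop:finite} to $H\cap SU(V)$. If $\fh$ is abelian but
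not scalar, take the stabilizer of a weight space. Otherwise we pass to
a large subgroup normalizing a simple ideal $\fn$. As before, we may
assume that $V=W\otimes\C^l$ is isotypic for $\fn$. If $l\ge2$, then $H$
normalizes the commutant $\End(\C^l)$, so $H\subset U(W)\otimes U(l)$.
This group has $e_1=1$ and $e_2=2$, and \eqref{eq:ej} applies.

If $l=1$, we may pass to a subgroup of index at most six and then enlarge
it to $U(1)\exp\fn$. If $\Lambda^2V$ is reducible, then $e_2>e_1$.
Otherwise we use Dynkin's list. For $\Sym^2\C^p$, $\Lambda^2\C^p$ and
their duals, we have $e_6=4$ and $e_5=3$, so $V_{\eta_6}$ has a fixed
vector. For $\son(p)$, the Gram determinant is a nonzero invariant
quadratic form on the decomposable bivectors. It gives fixed vectors in
$V_{2\omega_2}$ and its dual, hence in $V_{2\eta_2}$ by
\eqref{eq:cartan}. This proves the claim.

Now apply the claim to $V=\C^n$. Suppose that a large subgroup preserves
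a subspace of dimension $a$ with $2\le a\le n-2$. It then lies in
$U(a)\times U(n-a)$, which has $e_1=2$ and $e_2=3$, and we are done. In
the remaining reducible case, a large subgroup preserves a hyperplane
$V'$. By hypothesis, the claim applies to its action on $V'$. If a
further large subgroup is reducible on $V'$, we return to the previous
case. Otherwise we obtain a fixed vector in one of the three modules of
$U(V')$. Each consists of the traceless mixed tensors of a given symmetry
type, so it embeds in the corresponding module of $U(V)$.
\end{proof}

\subsection{Two-sided actions}

\begin{theorem}\label{thm:simple}
If $K$ is a simply connected compact simple group and $G\subset\Isom(K)$
is not transitive, then $\ell(G)$ is bounded.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:index}(a), we may assume that $G$ consists of two-sided
translations. Suppose that an end of the single edge is full at $v$.
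Since $G$ is not transitive, the other end is nonzero on $\fg_v$, so it
is also full at $v$. Then Lemma~\ref{lem:cycle} applies.

Otherwise $G\subset H_1\times H_2$, where the projections $H_1,H_2$ are
proper closed subgroups. We pass to their images in $SO(n)$, $SU(n)$ or
$Sp(n)$. Let $Y$ be $S^{n-1}$, $\C P^{n-1}$ or $\HH P^{n-1}$,
respectively. The polynomial functions on $Y$ form the module
$\bigoplus_{j\ge0}V_{j\lambda}$, where $\lambda$ is $\omega_1$, $\eta_1$
or $\omega_2$.

Suppose that neither $H_1$ nor $H_2$ is transitive on $Y$. Apply
Proposition~\ref{prop:sphere} to each group, after adding the unit
scalars in the complex and quaternionic cases. We obtain bounded
$j_1,j_2\ge1$ such that $H_i$ fixes a nonzero vector in $V_{j_i\lambda}$.
By \eqref{eq:cartan}, both groups do so in $V_{j_1j_2\lambda}$, and
\eqref{eq:common} finishes this case.

Using inversion, we may now assume that $H_1$ is transitive on $Y$. By
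Onishchik's table, the symplectic case does not occur. In the orthogonal
case the main ideal of $\fh_1$ is $\sun(n/2)$ or $\spn(n/4)$, and in the
unitary case it is $\spn(n/2)$. Hence a large subgroup of $H_1$ lies in
$U(n/2)$, $Sp(n/4)Sp(1)$ or $Sp(n/2)$, respectively.

The algebra $\fh_2$ contains no conjugate of $\son(n-1)$, respectively
$\sun(n-1)$. Otherwise $\fk=\fh_1+\fh_2$ would be a factorization with
nonisomorphic main ideals. They would come from different simple ideals
of $\fg$, and $G$ would be transitive. So Lemma~\ref{lem:orth} or
Lemma~\ref{lem:unit} applies to $H_2$.

The groups $U(n/2)$ and $Sp(n/4)Sp(1)$ fix nonzero Weyl tensors, namely
those of $\C P^{n/2}$ and $\HH P^{n/4}$. They also fix nonzero
four-forms, namely the square of the K\"ahler form and the fundamental
quaternionic four-form. Both modules are absolutely irreducible. The
group $Sp(n/2)$ fixes a power of the symplectic form in $V_{\omega_j}$
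for each even $j$. By \eqref{eq:cartan}, it has nonzero fixed vectors in
$V_{\eta_2}$, $V_{\eta_6}$ and $V_{2\eta_2}$. In every case,
\eqref{eq:common} bounds $\ell(H_1'\times H_2')$ for large subgroups
$H_i'\subset H_i$. Lemma~\ref{lem:index}(b) completes the proof.
\end{proof}

\section{Products of simple groups}\label{sec:products}

Let $K=K_1\times\dots\times K_m$, and let $G\subset\Isom(K)$ be
nontransitive. We use the terminology of Section~\ref{sec:graph}. A
\emph{circuit} is a minimal nontransitive set of edges. We write
$\nabla_j$ for the gradient in the $j$th variable.

\begin{proposition}\label{prop:circuit}
Let $S$ be a circuit that is not a cycle.
\begin{enumerate}
\item[(a)] At most $22$ edges of $S$ are not links. The algebras $\fk_j$
of the links in $S$ have at most $10$ isomorphism types.
\item[(b)] There is an edge $i\in S$, not a link, such that
$|\nabla_jf|\le C|\nabla_if|$ for all $j\in S$ and all smooth
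$G^0$-invariant functions $f$ on $K_S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Only edges of $S$ are considered in this proof.

\step{Step 1. Elimination.}
By Lemma~\ref{lem:cycle} and minimality, the links form a forest. We
count isolated vertices as trees. For each tree that contains the full
end of some arrow, choose one such arrow, and root the tree at that end.
Root the other trees arbitrarily. Let $F$ consist of the links and the
chosen arrows, and put $R=S\setminus F$. These choices do not depend on
the point $x$.

For a link $j$, let $v(j)$ be its endpoint farther from the root. For a
chosen arrow $j$, let $v(j)$ be the vertex of its full end. The vertices
$v(j)$, $j\in F$, are distinct. One end of $j$ is an isomorphism on
$\fg_{v(j)}$. For a link, the other end depends only on the component of
$X\in\fg$ at the parent of $v(j)$. For an arrow, it is not surjective, so
it depends only on the components in $\fz$ and at vertices of smaller
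dimension.

Order the vertices by dimension, and then by distance from the root. The
equations $D_jX=Y_j$, $j\in F$, can be solved successively for the
components $X_{v(j)}$. So $F$ is transitive and $R\ne\emptyset$. For
$F'\subset F$, the subalgebra
\[
 \fg(F')=\{X\in\fg:D_jX=0\text{ for all }j\in F'\}
\]
projects isomorphically onto $\fz\oplus\bigoplus_{v\notin v(F')}\fg_v$.
We call these components its \emph{parameters}. For
$T\subset S\setminus F'$, the set $F'\cup T$ is transitive if and only if
$(D_i)_{i\in T}$ is surjective on $\fg(F')$.

\step{Step 2. The set $R$ has at most two elements.}
No end of an edge in $R$ is surjective on $\fg(F)$. Indeed, a full end of
such an edge lies in a tree with a chosen arrow. On $\fg(F)$, the
components in that tree are determined by the nonsurjective end of the
chosen arrow.

If $|R|\ge2$, then $F\cup\{i\}$ is transitive for each $i\in R$. So
Lemma~\ref{lem:share} applies to $\fg(F)$ and $R$. If $|R|\ge3$, then
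minimality gives condition (b) of that lemma, and $S$ would be
transitive. Hence $|R|\le2$.

\step{Step 3. Releasing one edge.}
Fix $j\in F$ and put $\fs=\fg(F\setminus\{j\})$. Let $\fs_j$ be the simple
ideal of $\fs$ whose only nonzero parameter is $X_{v(j)}$. Its elements
vanish in $\fz$ and at all earlier vertices. So $D_j$ restricts, up to
sign, to an isomorphism $\fs_j\to\fk_j$. Since $S\setminus\{j\}$ is
transitive, $(D_i)_{i\in R}$ is surjective on $\fs$. Since $S$ is not
transitive, some end of an edge in $R$ is nonzero on $\fs_j$. We claim:
\begin{itemize}
\item[$(*)$] if $e$ is an end of $i\in R$, then $e(\fs_j)$ is zero, or
$\fk_i$, or a main ideal in a factorization of $\fk_i$.
\end{itemize}

Suppose that an end of $i$ is surjective on $\fs$. It then depends on a
single parameter. That parameter must be $X_{v(j)}$, because the others
remain free on $\fg(F)$, where the end is not surjective. Hence
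$\fs_j\cong\fk_i$, and $(*)$ holds for both ends of $i$.

Suppose that neither end of $i$ is surjective on $\fs$. Their images form
a factorization, so $(*)$ holds if $\fs_j$ has rank at least two. We show
that $\fs_j\cong\sun(2)$ is impossible. If $R$ has a second edge $i'$,
then $\fk_{i'}$ has a factorization by Step 2, so it is not $\sun(2)$. By
the previous paragraph, no end of $i'$ is surjective on $\fs$ either.
Thus Lemma~\ref{lem:share} applies to $\fs$ and $R$. It shows that the
simple ideals of $\fs$ of rank at least two already map onto
$\bigoplus_{i\in R}\fk_i$. These ideals are killed by $D_j$, since
$\fk_j\cong\sun(2)$, while $D_j\fs_j=\fk_j$. So $S$ would be transitive.
This proves $(*)$.

\step{Step 4. Proof of (a).}
By Step 3, for each $j\in F$ the algebra $\fk_j$ is isomorphic to some
$\fk_i$ with $i\in R$, or to one of its main ideals. This leaves at most
$10$ types.

Let $j,j'$ be distinct chosen arrows of the same type. Then $\fs_j$
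vanishes at $v(j')$, and $\fs_{j'}$ vanishes at $v(j)$. So they are
distinct simple ideals of $\fg(F\setminus\{j,j'\})$, and they commute.
Suppose that an end $e$ of $i\in R$ is nonzero on both. Neither image can
be $\fk_i$, so both are main ideals by $(*)$. Then
$e(\fs_j)\oplus e(\fs_{j'})$ is a proper subalgebra containing a main
ideal, so it is a summand of a factorization. But it has two simple
ideals of rank at least two, which contradicts the table.

Each of the at most four ends in $R$ is therefore nonzero on $\fs_j$ for
at most five chosen arrows $j$. So there are at most $20$ chosen arrows,
and (a) follows.

\step{Step 5. Proof of (b).}
Let $\xi_j\in\fk_j^*$ be the partial differentials of $f$ at $x$,
translated to the identity. Invariance gives
\begin{equation}\label{eq:normal}
 \sum_{j\in S}\xi_j\circ D_j=0\quad\text{on }\fg.
\end{equation}
Fix $i\in R$. Suppose that $R=\{i,i'\}$, and restrict \eqref{eq:normal}
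to either main ideal of $i'$ in $\fg(F)$. There $D_j=0$ for $j\in F$. Up
to sign, $D_{i'}$ is an isomorphism onto a main ideal in $\fk_{i'}$, and
$D_i$ is zero or an isomorphism onto a main ideal in $\fk_i$.
Isomorphisms preserve Killing norms. So the two inequalities of
Lemma~\ref{lem:norm} give $|\xi_{i'}|\le C|\xi_i|$.

For $j\in F$, restrict \eqref{eq:normal} to $\fs_j$. Only $j$ and the
edges of $R$ contribute. By $(*)$ and Lemma~\ref{lem:norm}, we get
$|\xi_j|\le C\max_{i'\in R}|\xi_{i'}|\le C|\xi_i|$.
\end{proof}

\begin{theorem}\label{thm:products}
There is an absolute constant $d$ such that every nontransitive
$G\subset\Isom(K)$ has a nonconstant invariant function
$f=\sum_{S\in\mathcal S}f_S$, where $\mathcal S$ is a family of circuits
and $f_S\in\cP_d(K_S)$.
\end{theorem}

\begin{proof}
Choose a circuit $S$. Its stabilizer $G_S\subset G$ acts on $K_S$. We
first construct a nonconstant $G_S$-invariant function in $\cP_d(K_S)$
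with $d$ bounded. If $S$ is a cycle, Lemma~\ref{lem:cycle} provides one.

Otherwise take $i$ from Proposition~\ref{prop:circuit}(b). Its stabilizer
$G_i\subset G_S$ has index at most $22$ by part (a). The group $G_i$ is
transitive on $K_{S\setminus\{i\}}$. Let $H\subset G_i$ be the stabilizer
of the identity of $K_{S\setminus\{i\}}$. Then $H$ is not transitive on
$K_i$, because $S$ is not transitive. By Theorem~\ref{thm:simple}, there
is a nonconstant $H$-invariant function $\phi$ on $K_i$ with
$\cL_i\phi=\sigma\phi$ and $\sigma$ bounded.

The formula $u(g(y,1))=\phi(y)$, for $g\in G_i$ and $y\in K_i$, defines a
smooth $G_i$-invariant function on $K_S$. Since $G_i$ commutes with
$\cL_i$, we have $\cL_iu=\sigma u$. Decompose $u$ into joint
eigenfunctions of the $\cL_j$. Each component $w$ is $G^0$-invariant and
satisfies $\cL_iw=\sigma w$. If $\cL_jw=\sigma_jw$, then
Proposition~\ref{prop:circuit}(b) gives
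\[
 \sigma_j\int w^2=\int|\nabla_jw|^2\le C^2\int|\nabla_iw|^2
 =C^2\sigma\int w^2.
\]
So all eigenvalues occurring in $u$ are bounded. Lemma~\ref{lem:index}(a)
now gives the required $G_S$-invariant function.

Subtract its mean, and call the result $f_S$. The average of $f_S$ over
any one variable $x_j$ is a $G^0$-invariant function on
$K_{S\setminus\{j\}}$. By minimality it is constant, hence zero.
Consequently the translates $gf_S$, for $g\in G/G_S$, are mutually
orthogonal, since they depend on the distinct circuits $gS$. Their sum is
$G$-invariant, nonzero and of mean zero.
\end{proof}

\section{Proof of the main results and examples}\label{sec:final}

Theorem~\ref{thm:inv} is contained in Theorem~\ref{thm:products}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the lower bound, let $G\subset\Isom(M)$ be nontransitive. Apply
Theorem~\ref{thm:products} to the group $\widehat G$ of
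Lemma~\ref{lem:lift}. The resulting function $f$ descends to a
$G$-invariant function on $M$. Normalize it affinely to have range
$[-1,1]$.

All links are group factors, and those of one isomorphism type lie in one
class. The links of a cycle have a single type. By
Proposition~\ref{prop:circuit}(a), every circuit $S$ therefore satisfies
$\sum_{i\in S}\kappa_i\le32\,\kappa(M)$. For $X\in\bigoplus\fp_i$,
\eqref{eq:curv} and the Cauchy--Schwarz inequality give
\[
 \sum_{i\in S}\|X_i\|\le2\sum_{i\in S}\sqrt{\kappa_i}\,|X_i|_M
 \le2\sqrt{32\,\kappa(M)}\,|X|_M.
\]
By Lemma~\ref{lem:bernstein}, $f$ is Lipschitz on $M$ with constant
$4d\sqrt{32\,\kappa(M)}$. An orbit where $f=1$ and an orbit where $f=-1$
are thus at distance at least $\bigl(2d\sqrt{32\,\kappa(M)}\bigr)^{-1}$.

For the upper bound, first let $M=K/L$ be irreducible. If $\dim K$ is
bounded, there are finitely many homothety classes, and we take the
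trivial group. Otherwise $K$ is classical of large degree $n$. Let
$G\subset K$ be the connected stabilizer of an orthonormal two-frame in
$\F^n$, acting on the left. Its Lie algebra is $\son(n-2)$, $\sun(n-2)$
or $\spn(n-2)$. By Onishchik's table, $G$ is not transitive on $M$.

Scale $M$ so that its metric comes from $-\operatorname{Re}\tr(XY)$. Then
$\kappa(M)\le4$ by \eqref{eq:curv}. The space $G\backslash K$ is the
Stiefel manifold of two-frames. Any two frames lie in a common
five-dimensional subspace, so they lie on one orbit of a standard
subgroup of degree five. Hence
$\diam(M/G)\le\diam(G\backslash K)\le C$, as required.

For general $M$, choose a class $\mathcal C$ attaining $\kappa(M)$, and
let the full isometry groups act on all factors outside $\mathcal C$. If
$|\mathcal C|=1$, we are done. Otherwise the factors in $\mathcal C$ are
$(Q,\kappa_j^{-1}g_0)$, $j=1,\dots,l$, where $Q$ is a simple group and
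$g_0$ has maximal curvature one. Under the constraint $\sum X_j=X$, the
minimum of $\sum\kappa_j^{-1}|X_j|^2$ is $|X|^2/\sum\kappa_j$. So
multiplication is a Riemannian submersion
\begin{equation}\label{eq:mult}
 \prod_{j=1}^l(Q,\kappa_j^{-1}g_0)\longrightarrow(Q,\kappa(M)^{-1}g_0).
\end{equation}
Its fibres are the orbits of $Q^{l-1}$ under
\[
 (x_1,\dots,x_l)\longmapsto
 (x_1g_1^{-1},\ g_1x_2g_2^{-1},\ \dots,\ g_{l-1}x_l).
\]
Left translations of the target lift to the first factor. Combining this
action with the group found above for the target, we obtain a quotient of
positive diameter at most $C/\sqrt{\kappa(M)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
Part (a) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:diam}. In
(b), the lemma gives $\kappa_i\le C\operatorname{rank}M_i$, so
$\kappa(M)\le Cr$. Finally, $\diam M=\sqrt m\le\sqrt r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spec}]
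Scale $M$ so that $\pi$ is a Riemannian submersion for the Killing metric.
Its fibres are totally geodesic, and $E$ is $1/4$ or $1/2$.
Theorem~\ref{thm:inv}, applied to $\widehat G$, gives an invariant
eigenfunction on $M$ with positive eigenvalue at most $d\le4dE$. On the
unit sphere this reads $j(j+n-2)\le4d(n-2)$, where $j$ is the degree. So
$j\le4d$.
\end{proof}

The actions along chains of group factors in \eqref{eq:mult} also appear
in Kollross's work on hyperpolar actions \cite{Kollross}. The following
example shows why the sums in the definition of $\kappa(M)$ are needed.

\begin{example}\label{ex:cycle}
Let $M=(S^3)^r$ be a product of unit spheres. Let $G=SU(2)^r$ act by
$x_j\mapsto g_jx_jg_{j+1}^{-1}$, with indices modulo $r$. By
\eqref{eq:mult}, $M/G$ is the space of conjugacy classes in a three-sphere
of radius $r^{-1/2}$. Therefore
\[
 \diam(M/G)=\frac{\pi}{\sqrt r},\qquad\Delta(M,G)=\frac1r.
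\]
Both orders in Corollary~\ref{cor:rank}(b) are thus optimal. By contrast,
Theorem~\ref{thm:main} gives $c\le\delta((S^n)^r)\le C$ for all $r$ and
all $n\ge2$ with $n\ne3$.
\end{example}

\begin{remark}
If $M$ is the universal Riemannian cover of $M'$, then every quotient of
$M'$ is a quotient of $M$, as in \cite[Corollary 1.3]{CDZ}. So the lower
bound of Theorem~\ref{thm:main} also holds for $\delta(M')$.

For simple $K$, Lemma~\ref{lem:bernstein} and Theorem~\ref{thm:inv} show
that every nontransitive isometric action has a quotient of diameter at
least $1/d$ in the bi-invariant Finsler metric defined by $\|X\|$. This
extends the gap of \cite{FKL} from coset spaces to double coset spaces of
simple groups, though without an explicit constant.
\end{remark}

\end{document}
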